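# A noncommutative pathwise Bougerol identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hariya showed that a Brownian path can be transformed, without changing its law, so that it ends at the inverse hyperbolic sine of Bougerol's variable. We extend this theorem to Brownian motion on $GL_n$ over the reals, the complex numbers and the quaternions, for every $n$ and for a family of drifts containing a half-line. In dimension one the result extends Hariya's theorem from drift zero to every drift. The main step is an exact evaluation of an integral of a matrix Bessel function over the skew-Hermitian matrices.

## 1. Introduction

### Known results

Let $B,W$ be independent real Brownian motions and fix $t>0$. For a real path $\phi$ put $A_s=\int_0^s e^{2\phi_r}dr$ and
$$\mathbb T_z(\phi)_s=\phi_s-\log\Big\{1+\frac{A_s}{A_t}(e^z-1)\Big\},\qquad 0\le s\le t.$$
The identity of Bougerol [B] and Alili–Gruet [AG] says that $Y=e^{B_t}\sinh x+\int_0^te^{B_s}dW_s$ has the law of $\sinh(x+B_t)$. Building on [H1], Hariya [H2, Theorem 1.1] lifted it to an identity for processes on $[0,t]$:
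$$\mathbb T_{x+B_t-\operatorname{Argsh}Y}(B)\overset{d}{=}B.\tag{1}$$
He also found the joint law with $A_t$ [H2, Theorem 3.1], and a variant for drift $1$ and $x=0$ whose output has a random drift $\pm1$ [H2, Theorem 1.3].

In [H3] he proved that the involution $\phi\mapsto\mathbb T_{2\phi_t}(\phi)$ reverses the drift. He deduced invariances of drifted Brownian motion that involve a gamma variable but not $Y$. Girsanov-type formulas for such transformations are in [H4]. All these results are one-dimensional.

At a fixed time, Bougerol's identity has a version with drift [ADY] and a Hermitian matrix version due to Assiotis [A]. Both identify a stochastic integral with the time-$t$ marginal of an auxiliary diffusion. The related theorem of Matsumoto and Yor [MY] was extended to matrices by Rider and Valkó [RV] and O'Connell [O], and to Jordan algebras by Chhaibi and Defosseux [CD].

### What is new

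To my knowledge, no matrix version of (1) and no version for general drift has appeared.

* Theorem 1 is a version of (1) on $GL_n(\mathbb F)$. Its case $n=1$, $\mathbb F=\mathbb R$, $\alpha=0$ is exactly (1), for every $x$.
* Corollary 2 is the resulting invariance of matrix Brownian motion.
* Corollary 3 extends (1), together with the joint law with $A_t$, to all drifts.

Outside the real scalar case, the identity for $x\ne0$ carries an explicit density. Proposition 4 shows that this density cannot be omitted in general, and that the drift in Theorem 1 is forced.

## 2. Notation and results

### Matrices

Let $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$ and $\beta=\dim_{\mathbb R}\mathbb F$. We write $\operatorname{tr}$ for the real part of the trace, $\langle X,Y\rangle=\operatorname{tr}X^*Y$, and $|X|^2=\langle X,X\rangle$. Lebesgue measures, standard Gaussians and standard Brownian motions refer to this Euclidean structure.

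The space $\mathbb F^{n\times n}$ is the orthogonal sum of the Hermitian matrices $\mathcal H$ and the skew-Hermitian matrices $\mathfrak u$. Let $\mathcal P\subset\mathcal H$ be the positive definite cone. Let $\Delta(g)$ be the product of the singular values of $g$; it is multiplicative. Put
$$\rho=\frac{\dim\mathcal H}{n}=1+\frac{\beta(n-1)}2,\qquad \delta=\frac{\dim\mathfrak u}{n}=\frac{\beta(n+1)}2-1,\qquad \nu=1-\frac\beta2 .$$
Then
$$\rho+\delta=\beta n,\qquad \rho=\tfrac{\beta n}2+\nu,\qquad \delta=\tfrac{\beta n}2-\nu .$$

We use the following standard facts (see [FK]).

* The map $X\mapsto gX$ on $\mathbb F^{n\times k}$ has Jacobian $\Delta(g)^{\beta k}$, and similarly for right multiplication.
* The map $X\mapsto gXg^*$ has Jacobian $\Delta(g)^{2\rho}$ on $\mathcal H$ and $\Delta(g)^{2\delta}$ on $\mathfrak u$.
* The measure $d^*A=\Delta(A)^{-\rho}dA$ on $\mathcal P$ is invariant under $A\mapsto gAg^*$ and $A\mapsto A^{-1}$.
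* For $k\ge n$, write $X\in\mathbb F^{n\times k}$ as $T^{1/2}O$ with $T\in\mathcal P$ and $OO^*=I$. Then $dX=c\,\Delta(T)^{\beta k/2}d^*T\,dO$, where $dO$ is the invariant measure.

For $a,b\in\mathcal P$, the equation $JaJ=b$ has the unique solution $J=a^{-1/2}(a^{1/2}ba^{1/2})^{1/2}a^{-1/2}$ in $\mathcal P$.

### Wishart laws

Call $\alpha$ *admissible* if $\alpha=\beta k/2$ for an integer $k\ge0$, or if $\alpha>\beta(n-1)/2$. In the first case, let $r_\alpha$ be the image of Lebesgue measure on $\mathbb F^{n\times k}$ under $X\mapsto XX^*$; thus $r_0$ is the point mass at $0$. In the second case, let $r_\alpha(dS)=\Delta(S)^\alpha d^*S$. When both definitions apply, they agree up to a constant.

In all cases $r_\alpha(gEg^*)=\Delta(g)^{2\alpha}r_\alpha(E)$. The Wishart law $\mathrm{Wis}_\alpha$ is the probability measure proportional to $e^{-\operatorname{tr}S/2}r_\alpha(dS)$. Its mean is $2\alpha I$.

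### Paths

Let $\mathcal W$ be the space of continuous paths $m:[0,t]\to GL_n(\mathbb F)$ with $m_0=I$. Let $P_\mu$ be the law of Brownian motion on $GL_n(\mathbb F)$ with drift $\mu\in\mathbb R$:
$$dM_s=M_s\circ(dB_s+\mu\,ds)=M_s\big(dB_s+(\mu+\nu)\,ds\big),\qquad M_0=I.\tag{2}$$
Here $B$ is a standard Brownian motion in $\mathbb F^{n\times n}$. The first form is Stratonovich and the second is Itô. For $m\in\mathcal W$ put
$$A_s=\int_0^sm_rm_r^*\,dr,\qquad U_s=A_s^{-1}m_s\quad(s>0),\qquad V=U_tU_t^* .$$
For $J\in\mathcal P$ define
$$(\mathsf T_Jm)_s=\big\{I+A_s(J^{-1}-A_t^{-1})\big\}^{-1}m_s,\qquad 0\le s\le t .$$
By Lemma 5 this path is well defined and ends at $JU_t$. In the real scalar case, $\mathsf T_{e^{-z}A_t}(e^\phi)=\exp\mathbb T_z(\phi)$.

### Results

**Theorem 1.** *Let $\alpha$ be admissible, $\mu=\delta+\alpha$ and $x\in\mathbb R$. Let $M\sim P_\mu$, let $W$ be a standard Brownian motion in $\mathbb F^{n\times n}$, and let $\Gamma\sim\mathrm{Wis}_\alpha$, all independent. Put*
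$$Y=M_t\sinh x+\int_0^tM_s\,dW_s,\qquad \Sigma=A_t^{1/2}\Gamma A_t^{1/2},\qquad L=\big\{(I+YY^*+\Sigma)^{1/2}-Y\big\}^{-1}.$$
*Let $J\in\mathcal P$ solve $JVJ=LL^*$, and set*
$$\widetilde M=\mathsf T_{e^{-x}J}M,\qquad \widetilde\Gamma=e^{-x}J^{-1/2}L\Sigma L^*J^{-1/2},$$
$$\Lambda=(e^x\cosh x)^{n\delta}\exp\big\{\sinh x\cdot\operatorname{tr}[(J^{-1}L-U_t^*)Y]\big\}.$$
*Then $\widetilde M_t\widetilde M_t^*=e^{-2x}LL^*$, and for every measurable $F\ge0$,*
$$\mathbb E\big[\Lambda\,F(\widetilde M,\widetilde\Gamma)\big]=\int F\,d(P_{-\mu}\otimes\mathrm{Wis}_\alpha).$$
*If $x=0$, or if $n=1$ and $\mathbb F=\mathbb R$, then $\Lambda\equiv1$. In these cases $\widetilde M$ is a Brownian motion with drift $-\mu$, and $\widetilde\Gamma$ is an independent Wishart matrix.*

For $n=1$, $\mathbb F=\mathbb R$ and $\alpha=0$, we have $\mu=0$, $\Sigma=0$ and $L=e^{\operatorname{Argsh}Y}$, so the theorem is (1). In general $L$ plays the role of $\exp\operatorname{Argsh}Y$.

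**Corollary 2 (matrix invariance).** *In Theorem 1 take $x=0$. Then*
$$\Big\{\big(I+A_s\big[(V^{1/2}LL^*V^{1/2})^{1/2}-A_t^{-1}\big]\big)^{-1}M_s\Big\}_{0\le s\le t}\overset d=\{M_s\}_{0\le s\le t}.$$
*Moreover, with $G=I+YY^*+\Sigma$,*
$$(G^{1/2}+Y)^*(G^{1/2}+Y)\overset d=M_tM_t^* .$$

For $\alpha=0$ the only ingredients are $M$ and $\int_0^tM\,dW$; on $GL_n(\mathbb R)$ the drift is then $(n-1)/2$. For $\alpha=\beta k/2$, one can equivalently take $W$ of size $n\times(n+k)$ and $\mathbf Y=\int_0^tM\,dW$. Then $G=I+\mathbf Y\mathbf Y^*$, and $Y$ consists of the first $n$ columns of $\mathbf Y$.

**Corollary 3 (all drifts in dimension one).** *Let $X$ be a real Brownian motion with drift $\mu\ge0$, $W$ a real Brownian motion, and $\gamma$ a gamma variable of parameter $\mu$, all independent. For $\mu=0$ take $\gamma=0$. Put $A_t=\int_0^te^{2X_s}ds$, $Z_t=e^{-X_t}A_t$ and, for $x\in\mathbb R$,*
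$$Y=e^{X_t}\sinh x+\int_0^te^{X_s}dW_s,\qquad \xi=\log\Big(Y+\sqrt{1+Y^2+2\gamma A_t}\Big),\qquad z=x+X_t-\xi .$$
*Then*
$$\big(\mathbb T_z(X),\ e^z\gamma,\ A_t\big)\overset d=(X,\gamma,\tau).$$
*Here, given $(X,\gamma)$, $\tau$ is the hitting time of the level $\cosh(x+X_t)+e^{-x}\gamma Z_t$ by a Brownian motion started at $0$ with drift $\cosh x/Z_t$.*

*If $X$ has drift $-\mu$ instead, define $\xi$ with $Y$ replaced by $e^{-X_t}(\sinh x+\int_0^te^{X_s}dW_s)$ and $A_t$ replaced by $e^{-2X_t}A_t$. Then $\mathbb T_{X_t-x+\xi}(X)\overset d=X$.*

**Proposition 4 (sharpness).**

(a) *Fix an admissible $\alpha$ and take $x=0$. Construct $\widetilde M$ as in Theorem 1 from $M\sim P_\mu$, where now $\mu$ is arbitrary. If $\widetilde M\sim P_{\mu'}$ for every $t>0$, then $\mu=\delta+\alpha$ and $\mu'=-\mu$.*

(b) *In Theorem 1 suppose $(n,\mathbb F)\ne(1,\mathbb R)$. Then for all sufficiently negative $x$, the unweighted law of $\widetilde M$ is not $P_{-\mu}$.*

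Section 3 reduces Theorem 1 to a finite-dimensional statement. Sections 4 and 5 give the two computations needed to prove that statement.

## 3. Paths with the same $U$

**Lemma 5.** *Let $m\in\mathcal W$ and $C\in\mathcal H$ with $A_t^{-1}+C>0$. Then $m^C_s=(I+A_sC)^{-1}m_s$ defines a path in $\mathcal W$, and*
$$A_s(m^C)^{-1}=A_s^{-1}+C,\qquad U_s(m^C)=U_s\qquad(0<s\le t).$$
*Consequently $\mathsf T_Jm$ is the unique path that has the same process $U$ as $m$ and has $A_t=J$. It ends at $JU_t$.*

*Proof.* Since $A_s^{-1}\ge A_t^{-1}$, the matrix $I+A_sC=A_s(A_s^{-1}+C)$ is invertible. The function $(I+A_sC)^{-1}A_s$ vanishes at $0$ and has derivative $(I+A_sC)^{-1}m_sm_s^*(I+CA_s)^{-1}$. It therefore equals $A_s(m^C)$, and both formulas follow.

A path is determined by $U$ and $A_t$, because $m_s=A_sU_s$ and $A_s^{-1}=A_t^{-1}+\int_s^tU_rU_r^*\,dr$. ∎

Thus $\widehat m=\mathsf T_Im$ carries the same information as the process $U$, and $\mathsf T_Jm=\mathsf T_J\widehat m$.

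For $a,b\in\mathcal P$ and $\lambda\in\mathbb R$, Herz's Bessel function is the convergent integral
$$K_\lambda(a,b)=\int_{\mathcal P}\Delta(A)^\lambda e^{-\frac12\operatorname{tr}(aA+bA^{-1})}\,d^*A .$$
The substitution $A\to gAg^*$, and the substitution $A\to JA^{-1}J$ with $JaJ=b$, give respectively
$$K_\lambda(a,gbg^*)=\Delta(g)^{2\lambda}K_\lambda(g^*ag,b),\qquad \Delta(b)^\lambda K_{-\lambda}(a,b)=\Delta(a)^\lambda K_\lambda(a,b).\tag{3}$$
Let $\mathrm{GIG}_\lambda(V)$ be the probability measure on $\mathcal P$ proportional to $\Delta(A)^\lambda e^{-\frac12\operatorname{tr}(VA+A^{-1})}d^*A$.

The next proposition is the matrix Matsumoto–Yor theorem. It is due to [MY] for $n=1$, and to [RV] for real matrices with $|\mu|>(n-1)/2$; see [O] and [CD] for extensions. We include a proof that covers all the fields and drifts we need. The Girsanov step is a matrix form of an idea in [DMY].

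**Proposition 6.** *Let $\mu\in\mathbb R$ and $M\sim P_\mu$. Given $\widehat M$, the matrix $A_t$ has law $\mathrm{GIG}_\mu(V)$.*

*Proof.* Fix $C\in\mathcal P$ and put $H_s=M_s^*(C^{-1}+A_s)^{-1}M_s$. By the product rule, $M^C$ solves (2) with $dB$ replaced by $dB-H\,ds$. Itô's formula gives
$$d(MM^*)=M(dB+dB^*)M^*+2(\mu+\rho)MM^*\,ds.\tag{4}$$
Hence
$$d\operatorname{tr}H=2\langle H,dB\rangle+2(\mu+\rho)\operatorname{tr}H\,ds-|H|^2ds,\qquad d\log\Delta(I+A_sC)=\operatorname{tr}H\,ds .$$
The stochastic exponential of $\int\langle H,dB\rangle$ is therefore
$$\mathcal E_t=\Delta(I+A_tC)^{-\mu-\rho}\exp\big\{\tfrac12\operatorname{tr}H_t-\tfrac12\operatorname{tr}C\big\}.$$
Write $Q=A_t^{-1}$. Since $(C^{-1}+A_t)^{-1}=Q-Q(Q+C)^{-1}Q$ and $U_t=QM_t$, we have $\operatorname{tr}H_t=\operatorname{tr}VQ^{-1}-\operatorname{tr}V(Q+C)^{-1}$. So
$$\mathcal E_t=\frac{w_V(Q+C)}{w_V(Q)},\qquad\text{where}\quad w_V(Q)=\Delta(Q)^{-\mu-\rho}e^{-\frac12\operatorname{tr}(Q+VQ^{-1})}.$$

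We apply Girsanov's theorem after localizing. Let $\tau_j=\inf\{s:|M_s|\ge j\}$; the process $H$ is bounded up to $\tau_j$. Under $\mathcal E_{t\wedge\tau_j}\mathbb P$, the process $B-\int_0^{\cdot\wedge\tau_j}H\,ds$ is a Brownian motion. The solution $M'$ of (2) that it drives has law $P_\mu$, and it equals $M^C$ up to $t\wedge\tau_j$.

The map $m\mapsto m^C$ is nonanticipating, and it is injective on paths over any interval $[0,s]$. Therefore
$$\{\tau_j>t\}=\{M'\in\mathcal W_j\},\qquad\text{where}\quad\mathcal W_j=\{m^C:\textstyle\sup_s|m_s|<j\}.$$
It follows that $\mathbb E[\mathcal E_tF(M^C);\tau_j>t]=\mathbb E[F(M);M\in\mathcal W_j]$ for $F\geq 0$. By Lemma 5, the sets $\mathcal W_j$ increase to $\{A_t^{-1}>C\}$. Monotone convergence gives
$$\mathbb E[\mathcal E_tF(M^C)]=\mathbb E[F(M);\,Q>C].\tag{5}$$

Let $D\subset\mathcal W$ be a Borel set on which $V$ is bounded. Then
$$\lambda_D(E)=\mathbb E\big[w_V(Q)^{-1};\ \widehat M\in D,\ Q\in E\big]$$
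is a Radon measure on $\mathcal P$. Taking $F=w_V(Q)^{-1}\mathbf 1\{\widehat m\in D,\ Q\in E+C\}$ in (5) gives $\lambda_D(E)=\lambda_D(E+C)$.

Every element of $\mathcal H$ is a difference of two elements of $\mathcal P$. Hence any two Borel subsets of $\mathcal P$ that are translates of each other have the same mass, and $\lambda_D$ is a multiple $\lambda(D)$ of Lebesgue measure. Evaluating on a fixed cube shows that $\lambda$ is a $\sigma$-finite measure in $D$. The law of $(\widehat M,Q)$ is thus $w_V(Q)\,\lambda(d\widehat m)\,dQ$. The substitution $A_t=Q^{-1}$ finishes the proof. ∎

We also need the matrix form of the involution in [H3]. Put
$$\mathcal Tm=\mathsf T_{V^{-1/2}A_t^{-1}V^{-1/2}}\,m .$$

**Lemma 7.** *The map $\mathcal T$ is an involution and sends $P_\mu$ to $P_{-\mu}$. In particular, $\widehat M$ has the same law under $P_\mu$ and $P_{-\mu}$.*

*Proof.* The map $A\mapsto V^{-1/2}A^{-1}V^{-1/2}$ is an involution that preserves $d^*A$ and $\operatorname{tr}(VA+A^{-1})$. By Proposition 6, $\mathcal T$ preserves $P_0$.

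Since $\Delta(m_t)=\Delta(A_t)\Delta(V)^{1/2}$, we have $\Delta((\mathcal Tm)_t)=\Delta(m_t)^{-1}$. When $\mu=0$, the Stratonovich chain rule gives $\log\Delta(M_t)=\operatorname{tr}B_t$. So the Cameron–Martin formula reads
$$dP_\mu/dP_0=\Delta(m_t)^\mu e^{-n\mu^2t/2},$$
and $\mathcal T$ sends $P_\mu$ to $P_{-\mu}$. The last claim holds because $\widehat{\mathcal Tm}=\widehat m$. ∎

## 4. An integral of the Bessel function

The scalar identity (1) rests on the fact that the Bessel function of order $1/2$ is elementary. For matrices, the corresponding function $K_\nu$ becomes elementary after integration over $\mathfrak u$.

For $q\in\mathcal P$, let $\ell(q)>0$ be the determinant of the positive definite operator $H\mapsto\frac12(qH+Hq)$ on $\mathcal H$. It depends only on the eigenvalues of $q$, and it is homogeneous of degree $n\rho$.

**Proposition 8.** *For all $q,R\in\mathcal P$,*
$$\int_{\mathfrak u}K_\nu\big(q^2,(R+\omega)^*(R+\omega)\big)\,d\omega=\frac{(2\pi)^{\beta n^2/2}}{\ell(q)}\,e^{-\operatorname{tr}qR}.$$

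*Proof.* Fix $q$. For any $R\in\mathcal H$, write $\sigma=R+\omega$ and define
$$\Phi(R)=\int_{\mathfrak u}\int_{\mathcal P}\Delta(A)^\nu\exp\Big\{-\tfrac12\operatorname{tr}q^2A-\tfrac12|\sigma A^{-1/2}|^2\Big\}\,d^*A\,d\omega\in[0,\infty].$$
For $R\in\mathcal P$ this is the integral in the statement.

*Step 1: $\Phi$ is finite and continuous on $\mathcal P$.* Let $R$ range over a compact subset of $\mathcal P$. For $v\in\mathbb F^n$ we have $|\sigma v||v|\ge v^*Rv$ and $|\omega v|\le|\sigma v|+|Rv|$. Hence $\sigma^*\sigma\ge\varepsilon(I+\omega^*\omega)$ for some $\varepsilon>0$, and so
$$|\sigma A^{-1/2}|^2\ge\varepsilon\Big(\operatorname{tr}A^{-1}+\frac{|\omega|^2}{\operatorname{tr}A}\Big).\tag{6}$$
This gives an integrable majorant, and dominated convergence applies.

*Step 2: the Fourier transform.* Let $\Theta\in\mathcal H$. We have $\langle\Theta,R\rangle=\langle\Theta,\sigma\rangle$ and $dR\,d\omega=d\sigma$. The integral over $\sigma\in\mathbb F^{n\times n}$ is Gaussian, and $\nu+\beta n/2=\rho$. Therefore
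$$\int_{\mathcal H}e^{-i\langle\Theta,R\rangle}\Phi(R)\,dR=(2\pi)^{\beta n^2/2}\int_{\mathcal P}e^{-\frac12\operatorname{tr}(q^2+\Theta^2)A}\,dA=c\,\Delta(q^2+\Theta^2)^{-\rho}.$$
The case $\Theta=0$ shows that $\Phi$ is integrable and justifies the use of Fubini's theorem.

The right side is integrable in $\Theta$. Indeed, it is at most a constant times $\prod_j(1+\theta_j^2)^{-\rho}$, where the $\theta_j$ are the eigenvalues of $\Theta$. The Jacobian in Weyl's integration formula satisfies
$$\prod_{i<j}|\theta_i-\theta_j|^\beta\le\prod_j(1+\theta_j^2)^{\rho-1}.$$

Apply Fourier inversion and substitute $\Theta=q^{1/2}\theta q^{1/2}$. By Step 1, the result holds at every $R\in\mathcal P$:
$$\Phi(R)=c_q\int_{\mathcal H}e^{i\operatorname{tr}R_1\theta}\,\eta(d\theta),\qquad R_1=q^{1/2}Rq^{1/2},\qquad \eta(d\theta)=\Delta(q+\theta q\theta)^{-\rho}d\theta.\tag{7}$$
The measure $\eta$ is finite.

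*Step 3: a circle symmetry.* For $\varphi\in\mathbb R$ put
$$D_1=\cos\varphi\,I-\sin\varphi\,\theta,\qquad D_2=\sin\varphi\,I+\cos\varphi\,\theta,\qquad \theta_\varphi=D_1^{-1}D_2=D_2D_1^{-1}.$$
The map $\theta\mapsto\theta_\varphi$ is a diffeomorphism between open subsets of $\mathcal H$ of full measure, with inverse $\theta\mapsto\theta_{-\varphi}$. Its differential is $H\mapsto D_1^{-1}HD_1^{-1}$, so its Jacobian is $\Delta(D_1)^{-2\rho}$. Also
$$q+\theta_\varphi q\theta_\varphi=D_1^{-1}(D_1qD_1+D_2qD_2)D_1^{-1}=D_1^{-1}(q+\theta q\theta)D_1^{-1}.$$
Hence this map preserves $\eta$. In (7) we may therefore replace $\theta$ by $\theta_\varphi$ in the exponential and average over $\varphi\in[0,\pi]$.

Write the spectral decomposition of $\theta$ as $\sum_j\tan(\varphi_j)p_j$, with orthogonal projections $p_j$ summing to $I$. Then
$$\operatorname{tr}R_1\theta_\varphi=\sum_jb_j\tan(\varphi+\varphi_j),\qquad b_j=\operatorname{tr}R_1p_j\ge0,\qquad\sum_jb_j=\operatorname{tr}qR .$$
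The function
$$f(w)=\exp\Big\{-\sum_jb_j\frac{1-e^{2i\varphi_j}w}{1+e^{2i\varphi_j}w}\Big\}$$
is holomorphic and bounded by $1$ in the unit disc. Except at finitely many points, its boundary value at $w=e^{2i\varphi}$ is $e^{i\operatorname{tr}R_1\theta_\varphi}$. So the average over $\varphi$ equals $f(0)=e^{-\operatorname{tr}qR}$, whatever $\theta$ is. This averaging of sums of tangents is the mechanism behind the Cauchy identities of Pitman–Williams [PW] and Pillai–Meng [PM]. We conclude that
$$\Phi(R)=\kappa(q)\,e^{-\operatorname{tr}qR}\qquad(R\in\mathcal P)$$
for some finite constant $\kappa(q)$.

*Step 4: the constant.* We have
$$\operatorname{tr}q^2A+|\sigma A^{-1/2}|^2-2\operatorname{tr}qR=|(\sigma-qA)A^{-1/2}|^2.$$
Take $R=\lambda q$ with $\lambda>0$, and rescale $A$ and $\omega$ by $\lambda$. Since $\nu+\delta=\beta n/2$,
$$\kappa(q)=\lambda^{\beta n^2/2}\int_{\mathfrak u}\int_{\mathcal P}\Delta(A)^\nu e^{-\lambda\psi(A,\omega)}\,d^*A\,d\omega,\qquad \psi=\tfrac12\big|(q+\omega-qA)A^{-1/2}\big|^2 .$$
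The integral is finite for $\lambda=1$. By (6), the sublevel sets of $\psi$ are compact in $\mathcal P\times\mathfrak u$. If $\psi=0$, taking Hermitian parts gives $\frac12(qA+Aq)=q$, so $(A,\omega)=(I,0)$. Near that point,
$$\psi(I+H,\omega)=\tfrac12|\omega-qH|^2+O\big((|H|+|\omega|)^3\big).$$
The linear map $(H,\omega)\mapsto\omega-qH$ of $\mathcal H\oplus\mathfrak u$ is block triangular, with determinant $\pm\ell(q)$. The space has dimension $\beta n^2$. Letting $\lambda\to\infty$, Laplace's method gives $\kappa(q)=(2\pi)^{\beta n^2/2}/\ell(q)$. ∎

## 5. A change of variables

For $Y\in\mathbb F^{n\times n}$ and a positive semidefinite matrix $\Sigma$, put
$$G=I+YY^*+\Sigma,\qquad L=(G^{1/2}-Y)^{-1}.$$
The inverse exists because $G^{-1/2}Y$ has operator norm less than $1$. Define
$$\Pi=LL^*,\qquad S=L\Sigma L^*,\qquad \sigma=LG^{1/2}=I+LY,$$
and write $\sigma=R+\omega$ with $R\in\mathcal H$ and $\omega\in\mathfrak u$. We have $\sigma\sigma^*=LGL^*=\Pi+(\sigma-I)(\sigma-I)^*+S$. This gives the first of the following identities; the second is immediate from the definitions:
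$$R=\tfrac12(I+\Pi+S),\qquad G=\sigma^*\Pi^{-1}\sigma .\tag{8}$$

**Lemma 9.** *Let $\alpha$ be admissible. The map $(Y,\Sigma)\mapsto(\Pi,\omega,S)$ sends the measure $\Delta(G)^{-\nu}\,dY\,r_\alpha(d\Sigma)$ to a constant multiple of*
$$\Delta(\Pi)^{-\beta n-\alpha}\,d\Pi\,d\omega\,r_\alpha(dS),\qquad\Pi\in\mathcal P,\ \omega\in\mathfrak u .$$

*Proof.* First let $\alpha=\beta k/2$, and write $\Sigma=XX^*$ with $X\in\mathbb F^{n\times k}$. The map
$$(Y,X)\mapsto\zeta=(\zeta_1,\zeta_2)=G^{-1/2}(Y,X)$$
is a bijection from $\mathbb F^{n\times(n+k)}$ onto the ball $\{\zeta\zeta^*<I\}$. In polar coordinates it fixes $O$ and sends $T=G-I$ to $T'=I-G^{-1}$. We have $dT'=\Delta(G)^{-2\rho}dT$ and $\Delta(T')=\Delta(T)/\Delta(G)$. Hence
$$d\zeta=\Delta(G)^{-\beta n/2-\alpha-\rho}\,dY\,dX.\tag{9}$$

Next apply the classical Cayley transform of the matrix ball (see [N]):
$$\sigma=(I-\zeta_1)^{-1},\qquad w=\sigma\zeta_2=LX .$$
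Its inverse is $\zeta_1=I-\sigma^{-1}$, $\zeta_2=\sigma^{-1}w$, and
$$\sigma(I-\zeta\zeta^*)\sigma^*=\sigma+\sigma^*-I-ww^*=\Pi .$$
A matrix with positive definite Hermitian part is invertible. So the ball corresponds bijectively to the set of all $(\Pi,\omega,w)\in\mathcal P\times\mathfrak u\times\mathbb F^{n\times k}$, and $d\sigma\,dw=c\,d\Pi\,d\omega\,dw$.

The differential of the inverse map is block triangular, and $\Delta(\sigma)^2=\Delta(G)\Delta(\Pi)$. Thus
$$d\zeta=\Delta(\sigma)^{-2\beta n-\beta k}\,d\sigma\,dw=c\,\big(\Delta(G)\Delta(\Pi)\big)^{-\beta n-\alpha}\,d\Pi\,d\omega\,dw.\tag{10}$$
Comparing (9) and (10), and using $\rho-\beta n/2=\nu$ and $S=ww^*$, proves the lemma in this case.

If $\alpha>\beta(n-1)/2$, multiply the identity for $k=n$ by $\Delta(\Sigma)^{\alpha-\beta n/2}=(\Delta(S)/\Delta(\Pi))^{\alpha-\beta n/2}$. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

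By Lemma 5, $\widetilde M_t=e^{-x}JU_t$, so $\widetilde M_t\widetilde M_t^*=e^{-2x}LL^*$. Clearly $\Lambda=1$ when $x=0$. In the real scalar case $\delta=0$, and $L$ and $U_t$ are positive. Then $J^{-1}L=U_t$, and again $\Lambda=1$.

Now condition on $\widehat M$, so that $U_t$ and $V$ are fixed. Put $h=\cosh x$. Below, $c$ denotes positive constants that may depend on $n,\beta,\alpha$ and $V$, **but not on $x$**.

By Proposition 6, $A=A_t$ has law $\mathrm{GIG}_\mu(V)$. Given $M$, the variables $Y$ and $\Sigma$ are independent, with the following laws:

* $Y$ is distributed as $AU_t\sinh x+A^{1/2}N$, where $N$ is a standard Gaussian matrix;
* $\Sigma$ has law $c\,\Delta(A)^{-\alpha}e^{-\frac12\operatorname{tr}A^{-1}\Sigma}\,r_\alpha(d\Sigma)$.

Since $\mu-\alpha-\beta n/2=-\nu$, the joint law of $(A,Y,\Sigma)$ is
$$c\,\Delta(A)^{-\nu}\exp\Big\{-\tfrac12\operatorname{tr}(h^2VA+GA^{-1})+\sinh x\,\operatorname{tr}U_t^*Y\Big\}\,d^*A\,dY\,r_\alpha(d\Sigma).\tag{11}$$

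With $U_t$ fixed, $\Lambda$ is a function of $(Y,\Sigma)$. Multiply (11) by $\Lambda$, integrate out $A$, and use the second identity in (3). Since $\delta+2\nu=\rho$, the weighted law of $(Y,\Sigma)$ is
$$c\,e^{xn\delta}h^{n\rho}\,K_\nu(h^2V,G)\,e^{\sinh x\,\operatorname{tr}J^{-1}LY}\,\Delta(G)^{-\nu}\,dY\,r_\alpha(d\Sigma).$$
Here $J$ is a function of $\Pi$ alone, and $\operatorname{tr}J^{-1}LY=\operatorname{tr}J^{-1}(R-I)$ does not involve $\omega$. By (8) and Lemma 9, the weighted law of $(\Pi,\omega,S)$ is
$$c\,e^{xn\delta}h^{n\rho}\,K_\nu(h^2V,\sigma^*\Pi^{-1}\sigma)\,e^{\sinh x\,\operatorname{tr}J^{-1}(R-I)}\,\Delta(\Pi)^{-\beta n-\alpha}\,d\Pi\,d\omega\,r_\alpha(dS).\tag{12}$$

We integrate out $\omega$. Put $q=(\Pi^{1/2}V\Pi^{1/2})^{1/2}$, so that $J=\Pi^{1/2}q^{-1}\Pi^{1/2}$. Substitute $\sigma=\Pi^{1/2}\sigma'\Pi^{1/2}$ with $\sigma'=R'+\omega'$. Using the first identity in (3),
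$$K_\nu(h^2V,\sigma^*\Pi^{-1}\sigma)=\Delta(\Pi)^\nu K_\nu(h^2q^2,\sigma'^*\sigma'),\qquad d\omega=\Delta(\Pi)^\delta d\omega',\qquad \operatorname{tr}qR'=\operatorname{tr}J^{-1}R .$$
By (8), $R'$ is positive definite. Proposition 8, applied to $hq$, gives
$$\int_{\mathfrak u}K_\nu(h^2V,\sigma^*\Pi^{-1}\sigma)\,d\omega=c\,\frac{\Delta(\Pi)^{\beta n/2}}{h^{n\rho}\,\ell(q)}\,e^{-h\operatorname{tr}J^{-1}R}.\tag{13}$$

The factor $\ell(q)$ is, up to a constant, the Jacobian of $J\mapsto\Pi=JVJ$. To see this, put $y=V^{1/2}JV^{1/2}$. Then $V^{1/2}\Pi V^{1/2}=y^2$, so $d\Pi=2^{n\rho}\ell(y)\,dJ$. The matrices $y^2$ and $q^2$ have the same eigenvalues, so $\ell(y)=\ell(q)$.

We also have $\Delta(\Pi)=\Delta(V)\Delta(J)^2$ and $\operatorname{tr}J^{-1}\Pi=\operatorname{tr}VJ$, while (8) gives
$$hR-\sinh x\,(R-I)=\tfrac12\big(e^xI+e^{-x}\Pi+e^{-x}S\big).$$
Combining these facts with (12) and (13), the weighted law of $(J,S)$ is
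$$c\,e^{xn\delta}\,\Delta(J)^{-\delta-2\alpha}\exp\Big\{-\tfrac12\operatorname{tr}\big(e^xJ^{-1}+e^{-x}VJ+e^{-x}J^{-1}S\big)\Big\}\,d^*J\,r_\alpha(dS).$$

Finally put $J'=e^{-x}J$. Then $S=e^{2x}J'^{1/2}\widetilde\Gamma J'^{1/2}$, so $r_\alpha(dS)=e^{2xn\alpha}\Delta(J')^\alpha r_\alpha(d\widetilde\Gamma)$. All powers of $e^x$ cancel, and the weighted law of $(J',\widetilde\Gamma)$ is
$$c\,\Delta(J')^{-\mu}e^{-\frac12\operatorname{tr}(VJ'+J'^{-1})}\,d^*J'\cdot e^{-\frac12\operatorname{tr}\widetilde\Gamma}\,r_\alpha(d\widetilde\Gamma).$$
This measure does not depend on $x$, and at $x=0$ it has mass one. It is therefore $\mathrm{GIG}_{-\mu}(V)\otimes\mathrm{Wis}_\alpha$.

Now $\widetilde M=\mathsf T_{J'}\widehat M$. By Lemma 7, the law of $\widehat M$ is the same as under $P_{-\mu}$. Proposition 6, applied with drift $-\mu$, shows that the weighted law of $(\widetilde M,\widetilde\Gamma)$ is $P_{-\mu}\otimes\mathrm{Wis}_\alpha$. ∎

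### Proof of Corollary 2

We have $V^{1/2}JV^{1/2}=(V^{1/2}LL^*V^{1/2})^{1/2}$. So the process on the left of the first identity is $\mathcal T\widetilde M$. It has law $P_\mu$ by Theorem 1 and Lemma 7.

By the Stratonovich form of (2), the map $m\mapsto(m^*)^{-1}$ sends $P_{-\mu}$ to $P_\mu$. Hence
$$(G^{1/2}-Y)^*(G^{1/2}-Y)=(\widetilde M_t\widetilde M_t^*)^{-1}\overset d=M_tM_t^*.$$
Replacing $W$ by $-W$ gives the second identity. ∎

### Proof of Corollary 3

Take $n=1$, $\mathbb F=\mathbb R$, $\alpha=\mu$, $M=e^X$ and $\Gamma=2\gamma$; every $\alpha\ge0$ is admissible. Apply Theorem 1 with $(-x,-W)$ in place of $(x,W)$. In the notation of the corollary,
$$L=e^{-\xi},\qquad J=Z_te^{-\xi},\qquad \widetilde M_t=e^{x-\xi},\qquad\widetilde\Gamma=2e^z\gamma .$$
The path $\mathcal T\widetilde M$ has the same $U$ as $M$ and ends at $e^{\xi-x}=e^{X_t-z}$. By Lemma 5 it equals $e^{\widetilde X}$, where $\widetilde X=\mathbb T_z(X)$. Put $\widetilde\gamma=e^z\gamma$. Theorem 1 and Lemma 7 give $(\widetilde X,\widetilde\gamma)\overset d=(X,\gamma)$.

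The pair $(\widetilde X,\widetilde\gamma)$ is a function of $(\widehat M,Y,\Sigma)$, since $\widetilde\gamma=e^{x-\xi}\Sigma/(2Z_t)$. By (11), the conditional density of $A_t$ given $(\widehat M,Y,\Sigma)$ is proportional to
$$a^{-3/2}\exp\Big\{-\frac12\Big(\frac{a\cosh^2x}{Z_t^2}+\frac Ga\Big)\Big\},\qquad a>0.$$
This is the law of the hitting time of $\sqrt G$ by a Brownian motion with drift $\cosh x/Z_t$. The transformation leaves $Z_t$ unchanged, and
$$\sqrt G=\tfrac12\big(e^\xi+(1+2\gamma A_t)e^{-\xi}\big)=\cosh(x+\widetilde X_t)+e^{-x}\widetilde\gamma Z_t .$$
This proves the joint identity.

For drift $-\mu$, apply the result to $\log\mathcal T(e^X)$. This path has drift $\mu$, endpoint $-X_t$ and exponential functional $e^{-2X_t}A_t$. Then apply $\mathcal T$ once more. ∎

### Proof of Proposition 4

By (4), the mean of $|m_s|^2$ under $P_\mu$ is $ne^{2(\rho+\mu)s}$. Hence the mean of $|m_t^{-1}|^2$ under $P_{\mu'}$ is $ne^{2(\rho-\mu')t}$. Also $|\widetilde M_t^{-1}|=e^x|G^{1/2}-Y|$.

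(a) When $x=0$, the term $\langle G^{1/2},Y\rangle$ is odd in $W$, so it has mean zero. Given $M$, the mean of $|Y|^2$ is $\beta n\operatorname{tr}A_t$, and the mean of $\operatorname{tr}\Sigma$ is $2\alpha\operatorname{tr}A_t$. The hypothesis therefore implies
$$e^{2(\rho-\mu')t}=1+2(\beta n+\alpha)\int_0^te^{2(\rho+\mu)s}ds\qquad\text{for all }t>0 .$$
Differentiating in $t$ gives $\rho-\mu'=\beta n+\alpha=\rho+\mu$, which is the claim.

(b) As $x\to-\infty$, we have $e^xY\to-M_t/2$ and $e^{2x}G\to M_tM_t^*/4$. By dominated convergence,
$$\mathbb E|\widetilde M_t^{-1}|^2\to\tfrac14\,\mathbb E\big|(M_tM_t^*)^{1/2}+M_t\big|^2 .$$
The two summands have the same norm. So the limit is strictly less than $\mathbb E|M_t|^2$, unless $M_t\in\mathcal P$ almost surely.

When $(n,\mathbb F)\neq(1,\mathbb R)$ we have $\mathfrak u\ne0$. By the Stroock–Varadhan support theorem, the support of $M_t$ contains $e^\omega$ for every $\omega\in\mathfrak u$. For small $\omega\neq0$ this matrix is not Hermitian. The inequality is therefore strict. But $\mathbb E|M_t|^2$ is the mean of $|m_t^{-1}|^2$ under $P_{-\mu}$, so the two laws differ. ∎

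## References

[A] T. Assiotis, *A matrix Bougerol identity and the Hua–Pickrell measures*, arXiv:1707.09915.

[ADY] L. Alili, D. Dufresne, M. Yor, *Sur l'identité de Bougerol pour les fonctionnelles exponentielles du mouvement brownien avec drift*, in: Exponential Functionals and Principal Values Related to Brownian Motion (M. Yor, ed.), Bibl. Rev. Mat. Iberoamericana, 1997.

[AG] L. Alili, J.-C. Gruet, *An explanation of a generalized Bougerol's identity in terms of hyperbolic Brownian motion*, in the same volume, 15–33.

[B] Ph. Bougerol, *Exemples de théorèmes locaux sur les groupes résolubles*, Ann. Inst. H. Poincaré B 19 (1983), 369–391.

[CD] R. Chhaibi, M. Defosseux, *Matsumoto–Yor processes on Jordan algebras*, arXiv:2412.06701.

[DMY] C. Donati-Martin, H. Matsumoto, M. Yor, *Some absolute continuity relationships for certain anticipative transformations of geometric Brownian motions*, Publ. RIMS 37 (2001), 295–326.

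[FK] J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.

[H1] Y. Hariya, *On some identities in law involving exponential functionals of Brownian motion and Cauchy variable*, arXiv:1811.08647.

[H2] Y. Hariya, *Extensions of Bougerol's identity in law and the associated anticipative path transformations*, arXiv:2104.01803.

[H3] Y. Hariya, *Invariance of Brownian motion associated with exponential functionals*, arXiv:2203.08706.

[H4] Y. Hariya, *A Girsanov-type formula for a class of anticipative transforms of Brownian motion associated with exponential functionals*, arXiv:2211.12755.

[MY] H. Matsumoto, M. Yor, *An analogue of Pitman's 2M−X theorem for exponential Wiener functionals, Part I*, Nagoya Math. J. 159 (2000), 125–166.

[N] Yu. A. Neretin, *Matrix balls, radial analysis of Berezin kernels, and hypergeometric determinants*, arXiv:math/0012220.

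[O] N. O'Connell, *Interacting diffusions on positive definite matrices*, arXiv:1910.03389.

[PM] N. S. Pillai, X.-L. Meng, *An unexpected encounter with Cauchy and Lévy*, Ann. Statist. 44 (2016), 2089–2097.

[PW] E. J. G. Pitman, E. J. Williams, *Cauchy-distributed functions of Cauchy variates*, Ann. Math. Statist. 38 (1967), 916–918.

[RV] B. Rider, B. Valkó, *Matrix Dufresne identities*, arXiv:1409.1954.
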